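\documentclass[reqno,11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cE}{{\mathcal{E}}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Best approximation on two symmetric intervals]
{Asymptotics of the best approximation of $|x|^p$ and of $\sgn(x)$
on two symmetric intervals via the binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov, Peherstorfer, Volberg and Yuditskii used conformal mappings to
find the asymptotics of the error and of the renormalized extremal function
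in two problems on $[-1,-a]\cup[a,1]$: approximation of $|x|^p$ by
polynomials and of $\sgn(x)$ by Laurent polynomials. We give one short
elementary proof of all four asymptotics. They are read off from the tail
of a product of two binomial series. On the intervals this tail is
asymptotically a geometric series, and near the origin it is a Riemann sum.
\end{abstract}

\maketitle

\section{Introduction}

Fix $a\in(0,1)$ and put $I=[-1,-a]\cup[a,1]$. Let $E_{2m}(p,a)$ be the
uniform distance on $I$ from $|x|^p$ to the polynomials of degree at most
$2m$. A classical result of S.~N.~Bernstein \cite{B}, see also \cite{A},
states that if $p\ne0,2,4,\dots$, then
\begin{equation}\label{bern}
\lim_{m\to\infty}\left(\frac{1+a}{1-a}\right)^{m+1}m^{\frac p2+1}E_{2m}(p,a)
=a^{\frac p2-1}\frac{(1+a)^2}{2\left|\Gamma\left(-\frac p2\right)\right|}.
\end{equation}

The counterpart of \eqref{bern} for $\sgn(x)$ is due to A.~Eremenko and
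P.~Yuditskii \cite{EY}. F.~Peherstorfer and P.~Yuditskii \cite{PY} then
allowed the approximant to have a pole at the origin. Both papers express
the extremal function through a conformal map, and both identify the final
constant by comparison with Bernstein's result. For non-symmetric intervals
see \cite{EY2}, and for additional prescribed poles see \cite{LP}.

F.~Nazarov, F.~Peherstorfer, A.~Volberg and P.~Yuditskii \cite{NPVY} made
this method independent of \eqref{bern}. They also found the limit shape of
the extremal functions near the origin in the following two problems.

\begin{problem}\label{pA}
Let $p>0$ not be an even integer. Describe, as $m\to\infty$, the error
$E_{2m}(p,a)$ and the polynomial $P_m(x,p,a)$ of degree at most $2m$ that
attains it.
\end{problem}

\begin{problem}\label{pB}
Let $k\in\bbN$, and let $f(x;k,m;a)$ be the linear combination of
$x^{-(2k-1)},\dots,x^{2m-1}$ that is uniformly closest to $\sgn(x)$ on $I$.
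Describe, as $m\to\infty$, this function and its deviation $L^k_m(a)$.
\end{problem}

Both answers involve the function
\begin{equation}\label{F}
F_p(\lambda)=\lambda^p+\frac{\sin\frac{\pi p}2}{\pi}\int_0^\infty
\mu^pe^{-(\lambda^2+\mu^2)}\frac{2\mu\,d\mu}{\lambda^2+\mu^2},
\qquad\lambda\ge0.
\end{equation}

\begin{theorem}[{\cite[Theorems 6.1 and 4.1]{NPVY}}]\label{main}
In Problem \ref{pA} the relation \eqref{bern} holds, and
\begin{equation}\label{limP}
\lim_{m\to\infty}\left(\frac ma\right)^{\frac p2}
P_m\left(\sqrt{\frac am}\,\lambda,p,a\right)=F_p(\lambda)
\end{equation}
uniformly on compact subsets of $[0,\infty)$. In Problem \ref{pB},
\begin{equation}\label{limL}
\lim_{m\to\infty}\left(\frac{1+a}{1-a}\right)^{m-\frac12}(2m-1)^{k+\frac12}L^k_m(a)
=\frac2\pi\left(\frac{1-a^2}{2a}\right)^{k+\frac12}\Gamma\left(k+\frac12\right),
\end{equation}
and, uniformly on compact subsets of $(0,\infty)$,
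\begin{equation}\label{limf}
\lim_{m\to\infty}f\left(\sqrt{\frac{2a}{2m-1}}\,\lambda;k,m;a\right)
=\frac{F_{2k-1}(\lambda)}{\lambda^{2k-1}}.
\end{equation}
\end{theorem}

In \cite{NPVY} the relation \eqref{limL} is written in terms of a parameter
$B$ with $L^k_m(a)=1/\cosh B$. The Appendix gives this translation and
corrects a misprinted constant.

The only proof of the whole of Theorem \ref{main} that we know is the
original one. It constructs a conformal representation of the extremal
function for each problem separately, passes to a Carath\'eodory limit of
the maps, and computes the limit map from integral representations of
Nevanlinna functions. The proof below uses none of this, and it does not
assume \eqref{bern}. It needs no information about the extremal functions
except that they are even or odd and do at least as well as one explicit
competitor.

\begin{remark}\label{rw}
We treat the two problems together. For an integer $r\ge0$ put
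\begin{equation}\label{weighted}
\cE_n=\min_{\deg P\le2n}\ \max_{x\in I}\left|\frac{|x|^p-P(x)}{x^r}\right|,
\end{equation}
where $P$ is a real polynomial. By Haar's uniqueness theorem
\cite[Ch.~II]{A} the minimizer $P_n$ is unique, and therefore even.
Problem \ref{pA} is the case $r=0$, $n=m$. Problem \ref{pB} is the case
$r=p=2k-1$, $n=m+k-1$, with $f=P_n/x^{2k-1}$.
\end{remark}

The argument has three steps.
\begin{itemize}
\item[1.] After a Joukowski substitution we expand $|x|^p$ in a series
adapted to the weight. Removing its tail leaves a polynomial $Q_n$.
\item[2.] On $I$ the tail is asymptotically geometric. Summing it shows that
the weighted error of $Q_n$ almost equioscillates, which gives $\cE_n$.
\item[3.] Near the origin the same tail is a Riemann sum of order
$n^{-p/2}$, while $P_n-Q_n=O(n^{-p/2-1})$ by the maximum principle. This
gives the limit of $P_n$.
\end{itemize}

The tools are classical. Estimating a best approximation through the tail
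of a Chebyshev series and de la Vall\'ee Poussin's sign argument goes back
to Bernstein, as does our use of the maximum principle; see \cite{B,A}. In
particular, we claim no novelty for step 2 when $r=0$. The possibility of
reaching \eqref{limL} by Bernstein's method was suggested, without proof, in
the introduction of \cite{PY}. The factor $W$ below is the one that defines
the Bernstein--Szeg\H{o} polynomials \cite[\S2.6]{S}, and Lemma \ref{lc} is
a simple case of Darboux's method. What we add is the choice of a tail that
absorbs the weight, and the observation in step 3 that this tail also
determines the extremal functions.

\section{A Special Series}

In Sections 2--4 the numbers $a$, $p$, $r$ are fixed, and $p>0$ is not an
even integer. Put
$$
\alpha=\frac p2,\qquad q=\frac{1-a}{1+a},\qquad\kappa=\frac{(1+a)^2}4,
$$
so that $\kappa(1-q)^2=a^2$, $\kappa(1+q)^2=1$ and $\kappa(1-q^2)=a$.
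We substitute
\begin{equation}\label{sub}
x^2=\kappa(1-qz)(1-q/z),\qquad x\ge0,
\end{equation}
where $z$ lies on the unit circle or on the segment $[1,1/q]$. If
$z=e^{i\theta}$ and $\theta$ goes from $0$ to $\pi$, then $x$ increases from
$a$ to $1$. If $z$ goes from $1$ to $1/q$, then $x$ decreases from $a$ to
$0$. Since $x^2$ is an affine function of $z+1/z$, the even polynomials in
$x$ of degree at most $2n$ are exactly the sums $\sum_{|j|\le n}d_jz^j$ with
$d_{-j}=d_j$.

The weight enters through the factor
$$
W(z)=\left(\frac{1-q/z}{1-q^2}\right)^{r+1},\qquad W(1/q)=1.
$$

\begin{lemma}\label{lc}
We have $x^p=W(z)\sum_{j\in\bbZ}c_jz^j$, where the $c_j$ are real, the
series converges absolutely for $1\le|z|\le1/q$, and
\begin{equation}\label{c}
c_j\sim\frac{a^\alpha}{\Gamma(-\alpha)}\,q^jj^{-\alpha-1},\qquad j\to+\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sub}, $x^p/W(z)=(1-qz)^\alpha G(1/z)$, where
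$$
G(w)=\kappa^\alpha(1-q^2)^{r+1}(1-qw)^{\alpha-r-1}=\sum_{l\ge0}g_lw^l,
\qquad|w|<1/q.
$$
Note that $G(q)=a^\alpha$. Write $(1-w)^\alpha=\sum_{j\ge0}b_jw^j$. Gauss's
limit formula for the gamma function says that
$$
b_j=\frac{(-\alpha)(1-\alpha)\cdots(j-1-\alpha)}{j!}
\sim\frac{j^{-\alpha-1}}{\Gamma(-\alpha)}.
$$
Thus the series for $(1-qz)^\alpha$ and $G(1/z)$ both converge absolutely
for $1\le|z|\le1/q$, and we multiply them. For $j>\alpha$ the ratio
$b_{j+1}/b_j=(j-\alpha)/(j+1)$ lies in $(0,1)$, and it tends to $1$. So by
dominated convergence
$$
\frac{c_j}{q^jb_j}=\sum_{l\ge0}g_lq^l\,\frac{b_{j+l}}{b_j}
\longrightarrow G(q)=a^\alpha.\qedhere
$$
\end{proof}

Define the tail
$$
R_n(z)=W(z)\sum_{j>n}c_jz^j,\qquad0<|z|\le1/q.
$$

\begin{lemma}\label{lq}
For $n\ge r$ there is an even real polynomial $Q_n$ of degree at most $2n$
such that
\begin{equation}\label{Q}
x^p-Q_n(x)=R_n(z)+R_n(1/z),\qquad0\le x\le1.
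\end{equation}
\end{lemma}

\begin{proof}
Since $W$ is a polynomial in $1/z$ of degree $r+1$, the series
$x^p-R_n(z)=W(z)\sum_{j\le n}c_jz^j$ has no powers above $z^n$, and
$R_n(1/z)$ has none above $z^{r-n}$. Hence the Laurent series of
$x^p-R_n(z)-R_n(1/z)$ has no powers above $z^n$. On the unit circle its sum
is invariant under $z\mapsto1/z$, so its coefficients are symmetric. It is
therefore of the form $\sum_{|j|\le n}d_jz^j$ with $d_{-j}=d_j$.
\end{proof}

\section{Asymptotics of the Error}

\begin{theorem}\label{te}
As $n\to\infty$,
\begin{equation}\label{E}
\cE_n\sim\frac{2a^{\alpha-r-1}}{|\Gamma(-\alpha)|}
\left(\frac{1+a}2\right)^{r+2}q^{n+1}n^{-\alpha-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $z=e^{i\theta}$, $0\le\theta\le\pi$. By \eqref{c} we have
$c_{j+1}/c_j\to q$. Hence $c_{n+1+l}/c_{n+1}\to q^l$ for each $l\ge0$, and
for large $n$ these ratios are bounded by $\bigl(\frac{1+q}2\bigr)^l$.
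Therefore, uniformly in $\theta$,
$$
R_n(z)=c_{n+1}z^{n+1}\left(\frac{W(z)}{1-qz}+o(1)\right).
$$
By \eqref{sub} we can write $1-qz=\kappa^{-1/2}xe^{i\psi}$ with
$|\psi|<\pi/2$. The function $\psi=\psi(\theta)$ is continuous and vanishes
at $0$ and $\pi$. Since $1-q/z$ is the complex conjugate of $1-qz$, and
$1-q^2=a/\kappa$,
$$
\frac{W(z)}{1-qz}=\kappa^{\frac r2+1}a^{-r-1}x^re^{-i(r+2)\psi}.
$$
The right side of \eqref{Q} equals $2\Re R_n(z)$. So, uniformly on $[a,1]$,
\begin{equation}\label{osc}
\frac{x^p-Q_n(x)}{x^r}
=\varepsilon_n\Bigl\{\cos\bigl((n+1)\theta-(r+2)\psi\bigr)+o(1)\Bigr\},
\end{equation}
where $\varepsilon_n=2\kappa^{\frac r2+1}a^{-r-1}c_{n+1}$. In particular
$\cE_n\le(1+o(1))|\varepsilon_n|$.

The argument of the cosine goes continuously from $0$ to $(n+1)\pi$. Hence
there are $n+2$ successive points of $[a,1]$ at which the left side of
\eqref{osc} alternates in sign and has modulus $(1+o(1))|\varepsilon_n|$.
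If $\cE_n$ were smaller than all these moduli, then $P_n-Q_n$ would
alternate in sign at the same points. This is impossible for a polynomial
of degree at most $n$ in $x^2$. Thus $\cE_n\sim|\varepsilon_n|$, and
\eqref{c} gives \eqref{E}.
\end{proof}

\begin{remark}
This proof uses Lemmas \ref{lc} and \ref{lq} only on the unit circle. There
they hold also for $p<0$ and for $r=-1$; for $p<0$ use
$|b_{j+l}/b_j|\le C(1+l)^{|\alpha|}$ in the dominated convergence. So
\eqref{E} holds in these cases too. For $p=r=-1$ it becomes
$\cE_n\sim(1-a)q^n/\sqrt{\pi an}$, which is the theorem of Eremenko and
Yuditskii \cite[Theorem 1]{EY} on the approximation of $\sgn(x)$ by
polynomials of degree $2n+1$.
\end{remark}

\section{Asymptotics of the Extremal Polynomial}

\begin{theorem}\label{tp}
Uniformly on compact subsets of $[0,\infty)$,
$$
\lim_{n\to\infty}\left(\frac na\right)^\alpha
P_n\left(\sqrt{\frac an}\,\lambda\right)=F_p(\lambda).
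$$
\end{theorem}

\begin{proof}
By \eqref{osc} and the extremality of $P_n$, for large $n$ we have
$|P_n-Q_n|\le3|\varepsilon_n|$ on $[a,1]$, that is, for $|z|=1$. Since
$z^{-n}(P_n-Q_n)$ is a polynomial in $1/z$, the maximum principle gives
$$
|P_n-Q_n|\le3|\varepsilon_n|q^{-n}=O(n^{-\alpha-1}),\qquad1\le z\le1/q.
$$
On this segment also $R_n(1/z)=O(q^n)$, by \eqref{c}. So \eqref{Q} yields
\begin{equation}\label{gap}
P_n(x)=x^p-R_n(z)+O(n^{-\alpha-1})\qquad\text{uniformly for }0\le x\le a.
\end{equation}

Now let $x=\sqrt{a/n}\,\lambda$ with $\lambda\ge0$ bounded. All limits below
are uniform in $\lambda$. We have $z\to1/q$, so $W(z)\to1$, and by
\eqref{sub}
$$
n(1-qz)=\frac{a\lambda^2}{\kappa(1-q/z)}\longrightarrow\lambda^2.
$$
Thus $qz=e^{-u/n}$, where $u\ge0$ and $u\to\lambda^2$. By \eqref{c},
$$
\left(\frac na\right)^\alpha R_n(z)=\frac{1+o(1)}{\Gamma(-\alpha)}\cdot
\frac1n\sum_{j>n}\left(\frac jn\right)^{-\alpha-1}e^{-uj/n}.
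$$
(The factor $1+o(1)$ can be taken out because all the terms are positive.)
The function $v^{-\alpha-1}e^{-uv}$ decreases on $[1,\infty)$ and is at most
$1$ there. So the Riemann sum differs by at most $1/n$ from
$$
T(u)=\int_1^\infty v^{-\alpha-1}e^{-uv}\,dv,
$$
which is a continuous function on $[0,\infty)$. Together with \eqref{gap}
this gives
$$
\left(\frac na\right)^\alpha P_n\left(\sqrt{\frac an}\,\lambda\right)
\longrightarrow\lambda^p-\frac{T(\lambda^2)}{\Gamma(-\alpha)}.
$$
Finally, $\Gamma(\alpha+1)v^{-\alpha-1}=\int_0^\infty s^\alpha e^{-sv}ds$,
and so
$$
\Gamma(\alpha+1)T(\lambda^2)
=\int_0^\infty s^\alpha\,\frac{e^{-(\lambda^2+s)}}{\lambda^2+s}\,ds.
$$
Put $s=\mu^2$ and use
$\Gamma(-\alpha)\Gamma(\alpha+1)=-\pi/\sin\pi\alpha$ to get \eqref{F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $r=0$ and $n=m$, Theorems \ref{te} and \ref{tp} are \eqref{bern} and
\eqref{limP}.

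Let $r=p=2k-1$ and $n=m+k-1$. Since
$|\Gamma(\frac12-k)|\,\Gamma(k+\frac12)=\pi$ and $q(1+a)^2=1-a^2$, formula
\eqref{E} becomes
$$
L^k_m(a)\sim\frac2\pi\,\Gamma\left(k+\frac12\right)
\left(\frac{1-a^2}{4am}\right)^{k+\frac12}q^{m-\frac12},
$$
which is \eqref{limL}. Put $\lambda_m=\lambda\sqrt{2n/(2m-1)}$, so that
$\lambda_m\to\lambda$. Then
$$
f\left(\sqrt{\frac{2a}{2m-1}}\,\lambda;k,m;a\right)
=\lambda_m^{-p}\left(\frac na\right)^\alpha
P_n\left(\sqrt{\frac an}\,\lambda_m\right),
$$
and \eqref{limf} follows from Theorem \ref{tp} and the continuity of $F_p$.
\end{proof}

\section{Appendix}

Nothing above depends on this appendix. It only converts \eqref{limL} to
the notation of \cite{NPVY}.

For $B>0$ consider the half-strip $\{u+iv:\ 0<u<(k+m)\pi,\ v>0\}$ and remove
from it the points with $v\ge B$ and
$|u-k\pi|\le\arccos(\cosh B/\cosh v)$. The remaining domain has a left and
a right channel going to infinity, of limiting widths $(k-\frac12)\pi$ and
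$(m-\frac12)\pi$. Let $\phi$ map the first quadrant conformally onto this
domain, sending $0$ and $\infty$ to the ends of the left and right channels
and $1$ to $(k+m)\pi$. In \cite{NPVY}, $B^k_m(a)$ denotes the value of $B$
for which $\phi(a)=0$. It is related to the error by
\begin{equation}\label{LB}
L^k_m(a)=1/\cosh B^k_m(a).
\end{equation}

For completeness we recall the reflection argument of \cite{EY,PY,NPVY}
that proves \eqref{LB}. The function $g=1-(-1)^k\cos\phi/\cosh B$ is real on
the positive real axis. On the positive imaginary axis
$\Re\cos\phi=(-1)^k\cosh B$, so $g$ is purely imaginary there. Hence $g$
extends by reflection to an odd holomorphic function on
$\bbC\setminus\{0\}$. At $0$ and at $\infty$ we have $\Im\phi\to+\infty$ and
$g\sim\mathrm{const}\cdot e^{-i\phi}$, so both points are poles. Along a
small or a large quarter-circle, $\arg g$ changes by the width of the
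corresponding channel, up to sign and $o(1)$. So the poles have orders
$2k-1$ and $2m-1$, and $g$ is admissible in Problem \ref{pB}. As $x$ runs
over $[a,1]$, $\phi$ runs over $[0,(k+m)\pi]$. Thus $|1-g|\le1/\cosh B$
there, with equality and alternating signs at $k+m+1=n+2$ points. The sign
argument from the proof of Theorem \ref{te} gives \eqref{LB}.

By \eqref{LB}, $B^k_m(a)=\log(2/L^k_m(a))+o(1)$. So \eqref{limL} is
equivalent to
\begin{multline}\label{limB}
\lim_{m\to\infty}\left\{B^k_m(a)-\left(m-\frac12\right)\log\frac{1+a}{1-a}
-\left(k+\frac12\right)\log(2m-1)\right\}\\
=\left(k+\frac12\right)\log\frac{2a}{1-a^2}-\log\frac{\Gamma(k+1/2)}\pi.
\end{multline}
Formula (4.1) in the arXiv version of \cite{NPVY} has $a/(1-a^2)$ in place
of $2a/(1-a^2)$. This is a misprint. The proof given there produces the term
$(k+\frac12)\log2A_m$ with $A_m=a(2m-1)/(1-a^2)$, in agreement with
\eqref{limB}. Moreover, \eqref{limL} coincides with \cite[(0.1)]{PY}.

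\begin{thebibliography}{9}

\bibitem{A} N.~I.~Akhiezer, \emph{Theory of Approximation}, Dover, New York,
1992.

\bibitem{B} S.~N.~Bernstein, \emph{Extremal Properties of Polynomials and
the Best Approximation of Continuous Functions of a Single Real Variable},
Moscow, 1937 (in Russian).

\bibitem{EY} A.~Eremenko and P.~Yuditskii, \emph{Uniform approximation of
$\sgn x$ by polynomials and entire functions}, J. Anal. Math. \textbf{101}
(2007), 313--324.

\bibitem{EY2} A.~Eremenko and P.~Yuditskii, \emph{Polynomials of the best
uniform approximation to $\sgn(x)$ on two intervals}, arXiv:1008.3765.

\bibitem{LP} A.~Lukashov and D.~Prokhorov, \emph{Approximation of $\sgn(x)$
on two symmetric intervals by rational functions with fixed poles},
arXiv:1411.6923.

\bibitem{NPVY} F.~Nazarov, F.~Peherstorfer, A.~Volberg and P.~Yuditskii,
\emph{Asymptotics of the best polynomial approximation of $|x|^p$ and of the
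best Laurent polynomial approximation of $\sgn(x)$ on two symmetric
intervals}, Constr. Approx. \textbf{29} (2009), 23--39; arXiv:0903.3652.

\bibitem{PY} F.~Peherstorfer and P.~Yuditskii, \emph{Uniform approximation
of $\sgn(x)$ by rational functions with prescribed poles}, J. Math. Phys.
Anal. Geom. \textbf{3} (2007), 95--108; arXiv:math/0608253.

\bibitem{S} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer.
Math. Soc., Providence, RI, 1975.

\end{thebibliography}

\end{document}
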